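\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\cF}{{\cal F}}
\newcommand{\re}{{\rm Re}\,}
\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf Two-gluon exchange and the QCD pomeron in $\gamma^*\gamma^*$
collisions\\ with exact kinematics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{abstract}
We obtain analytically, at arbitrary energy and photon virtualities, the
two-gluon exchange contribution to $\gamma^*\gamma^*\to hadrons$ for massless
quarks. This contribution is the Born term of the QCD pomeron. We keep the exact
phase-space and all gluon polarisations, and we give all eight structure
functions. Lorentz and scale invariance reduce the problem to squaring the
matrix of partial waves of the quark box, which we evaluate in terms of trigamma
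functions. We derive the complete $1/W^2$ correction to the high energy limit of
this contribution. For transverse photons it contains five powers of
$Y=\ln(W^2/Q_1Q_2)$, and for $Q_1=Q_2$ it amounts to $-55\%$ at $Y=6$ and
$-26\%$ at $Y=8$. The same partial waves sum the abelian tower diagrams exactly.
We also match the exact Born term to the BFKL ladder.
\end{abstract}
\end{titlepage}

The collision of two virtual photons, which is measured in doubly tagged
$e^+e^-$ events, was proposed in Refs.~\cite{BHS} as a test of the QCD pomeron
described by the BFKL equation \cite{BFKL}. When both virtualities $Q_{1,2}^2$
are large, each photon turns into a small $q\bar q$ pair. At high CM energy $W$
the two pairs interact through a gluon ladder, and the first term of the ladder
is the exchange of two gluons.\\

The accessible energies are far from asymptotic. Kwieci\'nski and Motyka
\cite{KM} solved the BFKL equation with the consistency constraint \cite{CC} and
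with phase-space limits in the quark boxes. They found that in the LEP range,
$Y=\ln(W^2/Q_1Q_2)<6$, the pomeron is dominated by its Born term, whose energy
dependence is governed by kinematics. Their Born term was itself approximate. It
was based on $k_T$ factorisation, which retains one polarisation of the
exchanged gluon and identifies its virtuality with its transverse momentum
squared.\\

The $k_T$ factorised impact factors with this kinematics were later found
analytically \cite{BNP}. The cross-section has since been computed with
next-to-leading logarithmic (NLL) accuracy \cite{NLL,IMP}, at leading power in
the energy. The NLL result falls below the LEP data, and Ref.~\cite{IMP} names
the energy suppressed part of gluon exchange as a possible reason. The most
complete resummed calculation known to us \cite{CLS} agrees with the data. It
uses impact factors whose dependence on the complex angular momentum is
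constrained by the leading collinear poles, and is otherwise a choice of scheme.
The exact four-quark matrix elements were integrated numerically in
Ref.~\cite{DMT}, where the high energy limit was found to be inadequate at LEP.
Terms of order $1/W^2$ have been resummed in the double logarithmic
approximation \cite{DL}. We know of no analytic expression for two-gluon
exchange at finite energy.\\

The aim of this paper is to derive such an expression, with no kinematical
approximation. We first state the result, Eqs.~(\ref{sig})--(\ref{Gam}), and then
prove it. Next we check it in known limits and extract the first power
correction, Eqs.~(\ref{exp})--(\ref{P}). Ladder diagrams are considered at the
end. The diagonalisation of forward ladders by Lorentz partial waves is an old
idea \cite{TOLLER,NR}, and a similar method is used in conformal fishnet theory
\cite{FISH}. What is new here is the closed form of all partial waves of the box
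with four vector legs, and its consequences.\\

By two-gluon exchange we mean the forward diagrams with two quark loops, one for
each photon, joined by two gluons in the $t$ channel. This set is gauge invariant
and finite. It would be the whole lowest order cross-section if the two currents
coupled to different flavours. The other $O(\alpha_s^2)$ diagrams, in which
photons 1 and 2 are attached to a common loop, are not considered. The quarks are
massless and $\alpha_s$ is fixed.\\

Let $q_{1,2}$ be the photon momenta and $Q_i^2=-q_i^2$. We use the variables
\begin{equation}
\cosh\eta=\frac{q_1\cdot q_2}{Q_1Q_2},\qquad \rho=\ln\frac{Q_1}{Q_2},\qquad
w=\cosh\eta-\cosh\rho=\frac{W^2}{2Q_1Q_2},
\end{equation}
and write $c=\cosh\eta$, $s=\sinh\eta$, $T=c/s$. The physical region is
$\eta\ge|\rho|$, and $\eta\simeq Y$ at high energy. Each photon has a
longitudinal polarisation vector $\epsilon_0$, taken future directed, and the two
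photons share the transverse vectors $\epsilon_{1,2}$. The $e^+e^-$ cross-section
is a known linear combination \cite{BUDNEV} of the components of
\[
H_{aa',bb'}=\int d\Phi\sum A_{ab}A^*_{a'b'},
\]
where $A_{ab}$ is the production amplitude and $d\Phi$ the phase-space. The
$\gamma^*\gamma^*$ cross-sections are the diagonal components divided by
$4Q_1Q_2s$.

We regard a tensor $F$ of this type as a linear map from the polarisation tensors
$\tau^{bb'}$ of photon 2 to those of photon 1. Our maps commute with rotations
about the collision axis, with reflections, and with transposition of $\tau$.
They therefore act as numbers on the following tensors ($i=1,2$):
\[
F_1:\ \epsilon_0\epsilon_i+\epsilon_i\epsilon_0,\qquad
F_2:\ \epsilon_1\epsilon_1-\epsilon_2\epsilon_2,\qquad
\tilde F_0:\ \epsilon_1\epsilon_2-\epsilon_2\epsilon_1,\qquad
\tilde F_1:\ \epsilon_0\epsilon_i-\epsilon_i\epsilon_0 .
\]
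$F_1$ and $F_2$ give the $\cos\phi$ and $\cos2\phi$ correlations of the lepton
planes, and $\tilde F_{0,1}$ give the double spin asymmetries. The remaining
tensors are
$\tau_L\epsilon_0\epsilon_0+\tau_T(\epsilon_1\epsilon_1+\epsilon_2\epsilon_2)$.
On their trace $\tau_S=\tau_L-2\tau_T$ and quadrupole part $\tau_D=\tau_L+\tau_T$
the map acts as a matrix
$\left(\begin{smallmatrix}F_{SS}&F_{SD}\\F_{DS}&F_0\end{smallmatrix}\right)$.\\

For two-gluon exchange we put $H=4Q_1Q_2\sigma_0\cF$. The cross-sections for
transverse and longitudinal photons are then
\begin{equation}
\sigma^{ab}_{\gamma^*\gamma^*}=\sigma_0\frac{\cF_{ab}}{s},\qquad
\sigma_0=\frac{2(N_c^2-1)}{\pi Q_1Q_2}\Big(\alpha\alpha_s\sum_qe_q^2\Big)^2,
\label{sig}
\end{equation}
\[
\cF_{TT}=\frac{2\cF_{SS}-2\cF_{SD}+\cF_0}{6},\qquad
\cF_{TL}=\cF_{LT}=\frac{2\cF_0-2\cF_{SS}-\cF_{SD}}{6},
\]
\[
\cF_{LL}=\frac{\cF_{SS}+2\cF_{SD}+2\cF_0}{3}.
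\]
The eight structure functions are given, at any energy, by the following
formulae:
\begin{align}
s\cF_{SS}&=\int_{\kappa,\lambda}\kappa\,e^{\kappa\eta}N_{SS},\qquad
s\cF_{SD}=2s\cF_{DS}=\int_{\kappa,\lambda}
\frac{\kappa\,J(-\kappa,\eta)}{(\kappa+1)(\kappa+2)}N_{SD},\nonumber\\
s\cF_\mu&=\int_{\kappa,\lambda}\sum_{m=0}^2(\kappa^2-m^2)E_{\mu m}N_m,\qquad
s\tilde\cF_\mu=\int_{\kappa,\lambda}\sum_{m=0}^1(\kappa^2-m^2)
\tilde E_{\mu m}\tilde N_m,
\label{main}
\end{align}
where $\int_{\kappa,\lambda}=\int\frac{d\kappa}{2\pi i}\frac{d\lambda}{2\pi i}
e^{-\lambda\rho}$ runs along $\re\kappa>2$, $\re\lambda=0$. The kinematical
factors are
\begin{equation}
\begin{aligned}
J(\kappa,\eta)&=e^{-\kappa\eta}(\kappa^2+3\kappa T+3T^2-1),\\
E&=\frac{e^{\kappa\eta}}{\kappa}
\left[1-\frac{2(\kappa-T)}{s(\kappa^2-1)}K_1\right]
+\frac{8J(-\kappa,\eta)}{s^2\kappa(\kappa^2-1)(\kappa^2-4)}K_2,
\end{aligned}
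\label{E}
\end{equation}
\begin{equation}
K_1=\begin{pmatrix}3c&-3&0\\-\frac32&\frac52c&-1\\0&-1&c\end{pmatrix},\qquad
K_2=\begin{pmatrix}\frac34(2c^2+1)&-3c&\frac34\\-\frac32c&c^2+1&-\frac12c\\
\frac38&-\frac12c&\frac18(2c^2-1)\end{pmatrix},
\label{K}
\end{equation}
and $\tilde E$ is built in the same way from
$\tilde K_1=\left(\begin{smallmatrix}c&-1\\-1/2&c/2\end{smallmatrix}\right)$ and
$\tilde K_2=0$. The functions $N$ are the squares of the partial waves $M$ of one
quark box:
\begin{equation}
\begin{pmatrix}N_{SS}&N_{SD}\\N_{DS}&N_0\end{pmatrix}=
\begin{pmatrix}M_{SS}&M_{SD}\\M_{DS}&M_0\end{pmatrix}^2,\qquad
N_{1,2}=M_{1,2}^2,\qquad \tilde N_{0,1}=\tilde M_{0,1}^2 .
\label{square}
\end{equation}
With the abbreviations
\[
\Sigma=\kappa^2+\lambda^2,\quad \delta=\kappa^2-\lambda^2,\quad
\Pi=[(\kappa-1)^2-\lambda^2][(\kappa+1)^2-\lambda^2],\quad
\Lambda=\frac{64(\Sigma+3)}{\Pi^2},
\]
\[
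\Psi(x)=\sum_{n\ge0}\frac{(-1)^n}{(x+2n)^2}
=\frac1{16}\left[\psi'\Big(\frac x4\Big)-\psi'\Big(\frac{x+2}4\Big)\right],
\]
these partial waves are
\begin{align}
M_{SS}&=\Lambda-\tfrac{32}3(\kappa^2-4)\Gamma,\qquad
M_0=\Lambda-\tfrac43(\kappa^2+9\lambda^2-37)\Gamma,\nonumber\\
M_{SD}&=-\tfrac{16}3(\kappa+1)(\kappa+2)\Gamma,\qquad
M_{DS}=-\tfrac83(\kappa-1)(\kappa-2)\Gamma,\nonumber\\
M_1&=\frac{4[\Psi(\kappa-\lambda)-\Psi(\kappa+\lambda)]}{\lambda(\kappa^2-1)}
-\frac8{(\kappa+1)\delta^2},\nonumber\\
M_2&=2(\kappa^2\lambda^2-3\Sigma+11)\Gamma
-\frac{16(\kappa^2\lambda^2-\Sigma-7)}{\Pi^2},\label{M}\\
\tilde M_0&=\frac{32(\Sigma-5)}{\Pi^2}+\frac{8}{(\kappa^2-1)(\lambda^2-1)}
\left[\Psi(\kappa+1-\lambda)+\Psi(\kappa+1+\lambda)-\frac{\Sigma-5}\Pi\right],
\nonumber\\
\tilde M_1&=-\frac4{\kappa(\lambda^2-1)}
\left[\Psi(\kappa-\lambda)+\Psi(\kappa+\lambda)
-\frac{\Sigma+2\kappa}{\delta^2}\right],\nonumber
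\end{align}
where
\begin{equation}
\Gamma=\frac8{\Pi^2}+
\frac{\Theta-4/\Pi+32(\Sigma-13)/\Pi^2}{2(\kappa^2-4)(\lambda^2-4)},\qquad
\Theta=\frac{2[\Psi(\kappa+1-\lambda)-\Psi(\kappa+1+\lambda)]}{\kappa\lambda}.
\label{Gam}
\end{equation}
The complex angular momentum is $j=\kappa-1$, and the usual BFKL variables are
$\omega=\kappa-2$ and $\lambda=2i\nu$. In vertical strips
$\Psi(x+1)=1/(2x^2)+O(x^{-4})$. Away from their poles all the $M$'s are therefore
bounded there by a multiple of
$(1+|\kappa-\lambda|)^{-2}(1+|\kappa+\lambda|)^{-2}$, and the integrals
(\ref{main}) converge absolutely.\\

We begin the derivation by writing two-gluon exchange as a convolution. Let
$H=16\pi\alpha^2F$ describe the production of one massless fermion pair of unit
charge. In two-gluon exchange the pairs have momenta $q_1+k$ and $q_2-k$. Both
lie in the forward cone while $q_{1,2}$ are spacelike, so $k$ is spacelike too.
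The box is transverse to $k$, and the gluon may be treated as one more virtual
photon with three polarisations. Define
\begin{equation}
(F\circ\tau)(q)=\frac1{2\pi}\int\frac{d^4k}{(k^2)^2}\,F(q,k)\,\tau(-k).
\label{conv}
\end{equation}
The colour factor is $(N_c^2-1)/4$, and so
\[
H=\frac{N_c^2-1}{4(2\pi)^3}\Big(16\pi\alpha\alpha_s\sum_qe_q^2\Big)^2F\circ F .
\]
This means that $\cF=F\circ F$, with $\sigma_0$ as in Eq.~(\ref{sig}).\\

In order to diagonalise the convolution we fix a future directed null vector $p$.
For $q=Qn$ with $n^2=-1$ and $n\cdot p>0$ we introduce the light-cone
polarisations $\hat\epsilon_0=n+p/(n\cdot p)$ and
$\hat\epsilon_i=e_i-p\,(n\cdot e_i)/(n\cdot p)$, where $e_{1,2}$ are fixed
orthonormal vectors transverse to $p$. Consider
\[
\tau(q)=\theta(n\cdot p)\,(n\cdot p)^{\kappa-1}Q^{-\lambda}\,
\tau^{aa'}\hat\epsilon_a\hat\epsilon_{a'}
\]
with constant coefficients $\tau^{aa'}$. Dilatations, boosts along $p$ and null
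rotations about $p$ act transitively on these $q$ and preserve the frames
$\hat\epsilon_a$. Hence $F\circ\tau$ has the same form, with its coefficients
multiplied by a matrix $M(\kappa,\lambda)$. Rotations about $p$ show that $M$
conserves the helicity $m$ of the tensor. The integrals converge absolutely at
large $\re\kappa$, so the convolution is associative and the matrix belonging to
$F\circ F$ is $M^2$. This is Eq.~(\ref{square}).

To make $M$ explicit put $-k=Q'n'$, $n\cdot p=1$ and $n'\cdot p=y=e^{-\xi}$, and
let $\eta,\rho$ refer to the pair $(q,k)$. The part of $n'$ transverse to $n$ and
$p$ has squared length $1+y^2-2cy$. This gives
$d^4k/(k^2)^2=s\,d\eta\,d\rho\,dy\,d\phi$, and $q+k$ lies in the forward cone if
and only if
\begin{equation}
|\rho|\le\eta\le\xi .
\label{supp}
\end{equation}
In terms of the momentum fraction $\zeta=yQ'/Q$, the inequality $\xi\ge|\rho|$
reads $\zeta\le1$ and $Q^2\le Q'^2/\zeta$. It is the consistency constraint,
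written for the exact virtualities.

The frames $\hat\epsilon_a$ differ from the frames $\epsilon_a$ of the pair
$(q,k)$ by a common rotation and by boosts $\chi$ (at $n$) and $\chi'$ (at $n'$).
Both boosts are along the part of $p$ transverse to $q$ and $k$. The longitudinal
vectors are $(cn-n')/s$ and $(n-cn')/s$, so that $\cosh\chi=(c-y)/s$ and
$\cosh\chi'=(1/y-c)/s$. It follows that
\[
\sinh^2\chi=Re^{-\xi},\qquad \sinh^2\chi'=Re^{\xi},\qquad
\cosh\chi\cosh\chi'=1+cR,\qquad R=\frac{2(\cosh\xi-c)}{s^2}.
\]
The trace, the antisymmetric part and the traceless symmetric part of $\tau$
transform with the Wigner functions of spin 0, 1 and 2 at imaginary angle. For
spin 2 the coefficient of $F_\mu$ is
$\sum_\pm d^2_{m,\pm\mu}(i\chi)\,d^2_{m,\pm\mu}(i\chi')$, with a single term for
$\mu=0$. By the last relations it equals the element $K_{m\mu}$ of
\[
K(\eta,\xi)=1+RK_1+R^2K_2 .
\]
For spin 1 one finds $1+R\tilde K_1$ in the same way. Thus
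\begin{equation}
M_m=\int d\rho\,d\eta\,d\xi\;s\,e^{\lambda\rho-\kappa\xi}
\sum_\mu K_{m\mu}(\eta,\xi)F_\mu(\eta,\rho),
\label{fwd}
\end{equation}
over the region (\ref{supp}), and likewise for $\tilde M_m$. For the components
$SS$, $SD$ and $DS$ the kernel $K$ is replaced by $1$, $1+\frac32Re^{\xi}$ and
$1+\frac32Re^{-\xi}$ respectively. The same equations relate $N$ to $\cF$.\\

Let us now invert this transform. For $SS$ it is an ordinary double Laplace
transform divided by $\kappa$. For $SD$ and $DS$ the integral over $\xi$ gives
$J(\kappa,\eta)/[\kappa(\kappa\mp1)(\kappa\mp2)]$, with the upper signs for $SD$.
The inverse follows from
\[
\int\frac{d\kappa}{2\pi i}\,
\frac{J(-\kappa,\eta)J(\kappa,\bar\eta)}{(\kappa^2-1)(\kappa^2-4)}
=\delta(\eta-\bar\eta).
\]
Indeed, the integrand is $e^{\kappa(\eta-\bar\eta)}[1+O(1/\kappa)]$, and its
residues cancel in pairs because $J(n,\eta)=J(-n,\eta)$ for $n=1,2$. Since
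$N_{SD}/N_{DS}=M_{SD}/M_{DS}$, we also obtain $\cF_{SD}=2\cF_{DS}$, which is
equivalent to $\cF_{TL}=\cF_{LT}$.

For the matrix case we suppress $\rho$ and put
$A(\xi)=\int_0^\xi d\eta\,sK(\eta,\xi)F(\eta)$, so that $M$ is the double Laplace
transform of $A$. With $\hat m={\rm diag}(0,1,2)$ and
$\partial=\partial/\partial\xi$ we shall show that
\begin{equation}
sF(\eta)=\int_0^\eta d\xi\,K(\eta,\xi)(\partial^2-\hat m^2)A(\xi).
\label{inv}
\end{equation}
This gives Eq.~(\ref{main}), because $A$ vanishes for $\xi<|\rho|$ and
$E=\int_{-\infty}^\eta d\xi\,e^{\kappa\xi}K$. Introduce
\[
r_k=\partial(R^k\sinh\xi)=\tfrac12(k+1)s^2R^{k+1}+(2k+1)cR^k+2kR^{k-1}.
\]
Substituting $\cosh\xi=c+s^2R/2$ and comparing powers of $R$ one finds
\begin{equation}
K_{m\mu}\cosh n\xi-K_{n\mu}\cosh m\xi=b_1r_1+b_2r_2+b_3r_3,
\label{lemma}
\end{equation}
with the coefficients listed in Tab.~1. This is an elementary form of the
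symmetry of Lorentz harmonics at integer points \cite{TOLLER}.

\begin{table}[ht]
\begin{center}\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{||c|c|c|c||}
\hline\hline
$(m,n)$&$\mu=0$&$\mu=1$&$\mu=2$\\ \hline
$(0,1)$&$\frac c2,\ \frac{2c^2+1}4,\ 0$&$-\frac12,\ -c,\ 0$&$0,\ \frac14,\ 0$\\
$(0,2)$&$c^2-\frac12,\ \frac{c(10c^2-7)}8,\ \frac{3(2c^2+1)s^2}{16}$&
$0,\ 1-\frac{3c^2}2,\ -\frac{3cs^2}4$&$-\frac12,\ \frac c8,\ \frac{3s^2}{16}$\\
$(1,2)$&$0,\ -\frac{3(2c^2-1)}8,\ -\frac{3cs^2}8$&
$c^2-\frac12,\ c^3-\frac c2,\ \frac{(c^2+1)s^2}4$&
$-\frac c2,\ \frac{3-4c^2}8,\ -\frac{cs^2}8$\\
\hline\hline
\end{tabular}
\end{center}
\caption{\small The coefficients $b_1,b_2,b_3$ in Eq.~(\ref{lemma}). For spin 1
and $(m,n)=(0,1)$ the right hand side is $cr_1/2$ for $\mu=0$ and $-r_1/2$ for
$\mu=1$.}
\end{table}

Each $r_k$ has zero integral over $0<\xi<\eta$, and it has no constant term when
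expanded in $\cosh n\xi$. Let $\bar K=K(\bar\eta,\xi)$ and
$(t_0,t_1,t_2)=(1,2,2)$. By Eq.~(\ref{lemma}) the integrals
$U_{mn}=\int_0^\eta d\xi\,K_{m\mu}\cosh n\xi$ are symmetric in $m$ and $n$. So are
the coefficients in $\bar K_{m\nu}=\sum_nt_nV_{mn}\cosh n\xi$. From Eq.~(\ref{K})
we have $t_\mu K_{\mu m}=t_mK_{m\mu}$, and therefore
\[
t_\mu\int_0^\eta d\xi\,[K(\partial^2-\hat m^2)\bar K]_{\mu\nu}
=\sum_{m,n}t_mt_n(n^2-m^2)U_{mn}V_{mn}=0 .
\]
In the same way $\int_0^{\bar\eta}d\xi\,(\partial^2K-K\hat m^2)\bar K=0$. We
integrate both identities by parts, use $K(\eta,\eta)=1$ and subtract:
\begin{equation}
\int_{\bar\eta}^\eta d\xi\,(\partial K\,\partial\bar K+K\hat m^2\bar K)
=\partial\bar K|_{\xi=\eta}-\partial K|_{\xi=\bar\eta}.
\label{wr}
\end{equation}
The right hand side of Eq.~(\ref{inv}) equals
$\partial A(\eta)-\int_0^\eta d\xi\,(\partial K\,\partial A+K\hat m^2A)$.
Inserting the definition of $A$ gives $sF(\eta)$ plus an integral of
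$F(\bar\eta)\sinh\bar\eta$, whose kernel is the difference of the two sides of
Eq.~(\ref{wr}). This proves Eq.~(\ref{inv}). The argument for spin 1 is the
same.\\

It remains to calculate the partial waves of the box. Its structure functions are
known \cite{BUDNEV}, but we need them in a particular form. We work in the CM
frame with $Q_1Q_2=1$. Let $x=\cos\theta$ and $\bar x=\sin\theta$ refer to the
quark direction, and take $\epsilon_1$ in the scattering plane. The propagator
denominators are $c\mp sx$, with product $d=c^2-s^2x^2$. Reducing the product of
three Dirac matrices expresses the amplitude through the quark current
$W(0,x,i,-\bar x)$. Up to a common phase one finds
$A_{ab}=8\pi\alpha B_{ab}/d$, where
\begin{align*}
B_{00}&=-W^2x\bar x,&B_{11}&=(s^2-cW^2)x\bar x,&B_{22}&=s^2x\bar x,\\
B_{01}&=-W(Q_2x^2+cQ_1\bar x^2),&B_{02}&=-iWQ_2x,&B_{12}&=-ic\bar x(w+\sinh\rho),\\
B_{10}&=W(Q_1x^2+cQ_2\bar x^2),&B_{20}&=iWQ_1x,&B_{21}&=-ic\bar x(w-\sinh\rho).
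\end{align*}
The opposite quark helicity gives the complex conjugate. Hence
$F_{aa',bb'}=\langle{\rm Re}\,B_{ab}B^*_{a'b'}/d^2\rangle$, where the brackets
denote the angular average.

From now on a prime on a function means $d/dc$. We define
\[
\beta=\frac{cs-\eta}{s^3},\qquad h=1-c\beta,\qquad
\ell=\frac\eta{cs}=h+\frac\beta c,\qquad
g=\frac12\Big(\beta'+\frac\beta c\Big).
\]
These functions are regular at $c=1$ and satisfy
\begin{equation}
s^2\beta'+3c\beta=2,\quad h'=-2cg,\quad (c\ell)'=-h,\quad
2s^2g=3h-\ell,\quad s^2h=c^2\ell-1 .
\label{rel}
\end{equation}
The required averages are $\langle x^2/d^2\rangle=\beta/(2c)$,
$\langle x^2\bar x^2/d^2\rangle=g$ and
$c^2\langle\bar x^2/d^2\rangle=\beta/c+s^2g$. They lead to
\begin{align}
F_{SS}&=\tfrac43(s^2h-2\ell w\cosh\rho),\qquad
F_{SD}=2F_{DS}=-\tfrac43s^2(h-2gw\cosh\rho),\nonumber\\
F_0&=\tfrac23\left[s^2h-2(h-2\beta/c)\,w\cosh\rho+9gw^2\right],\qquad
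F_1=4hw+2h'w^2,\label{box}\\
F_2&=gw^2-(\beta/c)\sinh^2\rho,\qquad
\tilde F_0=2h(s^2-2cw),\qquad \tilde F_1=-2w\beta/c .\nonumber
\end{align}

Since $\cosh\rho=c-w$, these are quadratic polynomials in $w$, just as $K$ is
quadratic in $\cosh\xi-c$. The integrals over $\xi$ and $\rho$ are thus given by
two functions and their derivatives,
\[
u=\frac12\int_\eta^\infty d\xi\,e^{-\kappa\xi}(\cosh\xi-c)^2,\qquad
v=\frac12\int_{-\eta}^\eta d\rho\,e^{\lambda\rho}w^2 .
\]
Explicitly,
\begin{equation}
\begin{aligned}
u''&=\frac{e^{-\kappa\eta}}\kappa,&
u'&=-\frac{\kappa s+c}{\kappa^2-1}\,u'',&
(\kappa^2-4)u&=s^2u''-3cu',\\
v''&=\frac{2\sinh\lambda\eta}\lambda,\quad&
v'&=\frac{2s\cosh\lambda\eta-cv''}{\lambda^2-1},\quad&
(\lambda^2-4)v&=s^2v''-3cv' .
\end{aligned}
\label{uv}
\end{equation}
Equation (\ref{fwd}) becomes
$M_m=\int(u''{\cal A}_m-u'{\cal B}_m+u\,{\cal C}_m)$, where $\int$ now stands for
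$\int_1^\infty dc$. Here ${\cal A}$, ${\cal B}$ and ${\cal C}$ are obtained from
$F$, $2K_1F/s^2$ and $8K_2F/s^4$ by the substitution $(1,w,w^2)\to(v'',v',2v)$.
The first relation in (\ref{rel}) and its derivatives,
$s^2\beta''=-5c\beta'-3\beta$ and $s^2\beta'''=-7c\beta''-8\beta'$, remove all
explicit powers of $1/s$:
\begin{align*}
{\cal A}_0&=\tfrac23[s^2hv''-2(ch-2\beta)v'+(4h+\beta/c+9\beta')v],\\
{\cal B}_0&=4chv''-(8h+16\beta')v'-(8h'+12\beta'')v,\\
{\cal C}_0&=(8h+6\beta/c)v''+8h'v'+(6h''-4g)v+6(\beta'v)'',\\
{\cal A}_1&=4(hv)',\qquad {\cal B}_1=2(\beta/c-h)v''-12h'v'-8h''v,\qquad
{\cal C}_1=4(h'v)'',\\
{\cal A}_2&=(\ell-1)v''+2\beta v'+(\beta'-\beta/c)v,\qquad
{\cal B}_2=-2(\beta v)'',\\
{\cal C}_2&=(\beta'v)''-(\beta/c)v''+(6g-h'')v,\\
\tilde{\cal A}_0&=2s^2hv''-4chv',\qquad \tilde{\cal B}_0=4chv''-8(h+g)v',\\
\tilde{\cal A}_1&=-2(\beta/c)v',\qquad \tilde{\cal B}_1=-2(hv')' .
\end{align*}
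We now integrate by parts. There are no boundary terms, because $v=v'=0$ at $c=1$
and $\re\kappa$ may be taken large. Including the trace components, we obtain
\begin{align}
M_{SS}&=\tfrac43\int u''(s^2hv''-2c\ell v'+4\ell v),\nonumber\\
\frac{M_{SD}}{(\kappa+1)(\kappa+2)}&=\frac{2M_{DS}}{(\kappa-1)(\kappa-2)}
=-\tfrac43\int(4guv-hu'v'),\nonumber\\
M_0&=\int\left[\tfrac23u''(s^2hv''-2c\ell v'+\ell v)-4c\ell u'v''+6\ell uv''
+4hu'v'-4guv\right],\nonumber\\
M_2&=\int\left[(\ell-1)u''v''-\ell(u''v+uv'')-2hu'v'+6guv\right],\nonumber\\
M_1&=-2\int\ell u'v'',\qquad \tilde M_1=-2\int\ell u''v',\nonumber\\
\tilde M_0&=\int(2s^2hu''v''+4\ell u'v').
\label{red}
\end{align}

As $\ell\,dc=\eta\,d\eta/c$, the last three partial waves follow directly from
Eq.~(\ref{uv}) and from
\[
\int_0^\infty d\eta\,\frac{\eta\,e^{-x\eta}}{\cosh\eta}=2\Psi(x+1),\qquad
\int_0^\infty d\eta\,\eta\,e^{-x\eta}\tanh\eta=2\Psi(x)-\frac1{x^2}.
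\]
Direct integration also gives
\[
\int u''v''=\frac4\Pi,\qquad \int s^2hu''v''=\frac{16(\Sigma-1)}{\Pi^2},\qquad
\int\ell u''v''=\Theta,
\]
\[
\int c\ell u''v'=\frac{16(\delta-1)}{\Pi^2},\qquad
\int c\ell u'v''=-\frac{16(\delta+1)}{\Pi^2}.
\]
Adding the last two integrals and using $(c\ell)'=-h$ we get
$\int hu'v'=-32/\Pi^2$. Let $I=\int guv$. Equations (\ref{rel}) and (\ref{uv})
give $2(\kappa^2-4)I=\int[(3h-\ell)u''+3h'u']v$, and similarly with $u$ and $v$
interchanged. After one integration by parts,
\[
\int\ell u''v=\frac{96}{\Pi^2}-2(\kappa^2-4)I,\qquad
\int\ell uv''=\frac{96}{\Pi^2}-2(\lambda^2-4)I .
\]
Finally, the equation for $v$ gives
$(\lambda^2-4)\int\ell u''v=\int u''[(s^2h+1-\ell)v''-3c\ell v']$. This fixes
$I=\Gamma-8/\Pi^2$, with $\Gamma$ as in Eq.~(\ref{Gam}). Substitution into
Eq.~(\ref{red}) yields Eq.~(\ref{M}). The defining integrals are holomorphic for
$\re\kappa>\max(2,1+|\re\lambda|)$, so the result holds throughout this region.
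The derivation is complete.\\

Our formulae contain several known results, none of which was used as input.
\begin{enumerate}
\item At $\kappa=2$ the rational terms in the numerator of Eq.~(\ref{Gam})
cancel, leaving
\begin{equation}
\Gamma\simeq\frac1{\kappa-2}\,
\frac{\pi^2\sinh\pi\nu}{256\,\nu(1+\nu^2)\cosh^2\pi\nu}.
\label{pole}
\end{equation}
This pole gives the standard leading order impact factors with their
normalisation \cite{BHS,IMP}, see Eq.~(\ref{S}) below.
\item For $\lambda\to j$ we have $\Pi\simeq8j(j+1)(j-\lambda)$ and
$\Pi^2\Gamma\to8(j^2+j+2)/(j^2+j-2)$. The coefficient of $(j-\lambda)^{-2}$ in
the $2\times2$ block of $M$ has zero determinant, and its trace is
\[
\frac{j^2+j+2}{j(j+1)(j+2)}\cdot\frac{j^2+j+2}{(j-1)j(j+1)} .
\]
This is the product of the DGLAP moments $P_{qg}P_{gq}$, without colour factors,
for every $j$.
\item The same coefficient in $\tilde M_0$ is $(j-1)(j+2)/[j(j+1)]^2$, which is
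the polarised product $\Delta P_{qg}\Delta P_{gq}$. In $M_2$ the double pole
cancels, as it must, since quarks do not mix with linearly polarised gluons at
leading twist.
\end{enumerate}
The leading collinear poles are the information which constrains the Born term in
Ref.~\cite{CLS}. Equation (\ref{M}) also fixes all the subleading poles and the
regular part.\\

We turn to the approach to the high energy limit. At fixed $\rho$ and for any
$\varepsilon>0$,
\begin{equation}
\sigma^{ab}_{\gamma^*\gamma^*}=\sigma_0\left[S_{ab}(\rho)
+4e^{-\eta}P_{ab}(\eta,\rho)+O\big(e^{-(2-\varepsilon)\eta}\big)\right].
\label{exp}
\end{equation}
The first term is the familiar one,
\begin{equation}
S_{ab}=\int_{-\infty}^\infty\frac{d\nu}\pi\,e^{2i\nu\rho}\varphi_a\varphi_b,
\qquad
\begin{pmatrix}\varphi_T\\ \varphi_L\end{pmatrix}
=\frac{\pi^2\sinh\pi\nu}{64\,\nu(1+\nu^2)\cosh^2\pi\nu}
\begin{pmatrix}9+4\nu^2\\2+8\nu^2\end{pmatrix}.
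\label{S}
\end{equation}
The correction is a polynomial. With $z=(\eta^2-\rho^2)/4$ and $\zeta_n$ the
Riemann zeta values,
\begin{align}
P_{TT}={}&-\tfrac13\eta z^2+\tfrac12z^2+\tfrac12z(\eta^2-5\eta+1)
-\tfrac34\eta^3+\tfrac{15}4\eta^2\nonumber\\
&+\left(\tfrac32\zeta_3-\tfrac{31}4\right)\eta
+\tfrac{31}8-\tfrac94\zeta_3-\tfrac{21}8\zeta_4,\nonumber\\
P_{TL}={}&-z(\eta-2)+\eta^2-5\eta+\tfrac92,\qquad
P_{LL}=\tfrac52-\eta .
\label{P}
\end{align}

To derive this we put the contour in Eq.~(\ref{main}) at
$\re\kappa=2+\varepsilon$. Setting $T=1$ and $c=s=e^\eta/2$ in the kernels, and
dropping $E_{02}$, changes $s\cF_{ab}$ by $O(e^{\varepsilon\eta})$. The term with
$m=1$ then carries the factor $e^{(\kappa-1)\eta}$ and is holomorphic for
$\re\kappa>1$, so it is of the same order. What remains is
\begin{equation}
s\cF_{ab}=\int_{\kappa,\lambda}e^{\kappa\eta}\,\Omega_{ab}
+O(e^{\varepsilon\eta}),\qquad
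\Omega_{ab}=\frac\kappa3X_aX_b
+\frac{\kappa(\kappa-1)(\kappa-2)}{6(\kappa+1)(\kappa+2)}Z_aZ_b,
\label{Om}
\end{equation}
where
\[
X_T=M_{DS}-M_{SS},\quad X_L=M_{SS}+2M_{DS},\quad
Z_T=M_0-M_{SD},\quad Z_L=M_{SD}+2M_0 .
\]
The functions $Z_a$ play the role of impact factors at arbitrary $j$. The product
$X_aX_b$ is regular at $j=1$ and has no counterpart in $k_T$ factorisation.

We first move the contour to $\re\kappa=1+\varepsilon$. By Eq.~(\ref{pole}),
$Z_a\simeq3\varphi_a/(\kappa-2)$, and the residue is $e^{2\eta}S_{ab}/4$. Next we
take $\kappa\mp\lambda$ as variables. We move $\kappa-\lambda$ to real part
$-1+\varepsilon$, which crosses only the pole at $\kappa-\lambda=1$. In its
residue we move $\kappa+\lambda$ in the same way, which crosses only the pole at
$\kappa+\lambda=1$. Both remaining integrals have $\re\kappa\le\varepsilon$ and
are $O(e^{\varepsilon\eta})$. The first correction is therefore the double
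residue at $j=\lambda=0$.

Put $a=j^2-\lambda^2$. The double residue of a term $j^n/a^k$ is
\begin{equation}
e^\eta\,\frac{\partial^n}{\partial\eta^n}\frac{z^{k-1}}{2[(k-1)!]^2},
\label{rule}
\end{equation}
which vanishes for $n>2k-2$. Near this point $\Pi=a(4+4j+a)$ and
$\kappa\Theta=\frac34\zeta_3-\frac{21}{16}\zeta_4j+O(j^2,a)$. Equation
(\ref{Gam}) then gives
\[
\frac{(1-j)\Pi^2\Gamma}8=-\frac{j^2+j+2}{j+2}+\frac a{(j+2)^2}
+a^2\left[\frac{\zeta_3}{16}-\frac1{12}
+\Big(\frac{\zeta_3}{24}-\frac{7\zeta_4}{64}+\frac5{72}\Big)j+O(j^2,a)\right].
\]
We insert this into Eq.~(\ref{Om}) and keep the terms with $n\le2k-2$, to which
the remainder $O(j^2,a)$ does not contribute:
\begin{align*}
\Omega_{TT}\to{}&\frac{-16j+24j^2-72j^3+112j^4-204j^5+294j^6}{a^4}
+\frac{16j-52j^2+150j^3-315j^4}{a^3}\\
&+\frac{(6\zeta_3-16)j+(68-9\zeta_3-\frac{21}2\zeta_4)j^2}{a^2},\\
\Omega_{TL}\to{}&\frac{-8j+16j^2-40j^3+68j^4}{a^3}+\frac{10j-33j^2}{a^2},\qquad
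\Omega_{LL}\to\frac{-4j+10j^2}{a^2}.
\end{align*}
The rule (\ref{rule}) turns these expressions into $e^\eta P_{ab}$, which proves
Eq.~(\ref{exp}).\\

In Tab.~2 we show the size of the correction for $Q_1=Q_2$. In this case the
integrals (\ref{S}) reduce by partial fractions to
\[
\int_{-\infty}^\infty\frac{d\nu}{\nu^2+b^2}\frac{\sinh^2\pi\nu}{\cosh^4\pi\nu}
=\frac2{\pi b}\left[\frac{\psi'(b+\frac12)}3
-\frac{\psi'''(b+\frac12)}{6\pi^2}\right]
\]
and its derivative in $b$. One finds $S_{TT}=2.775$, $S_{TL}=0.699$ and
$S_{LL}=0.182$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c|ccccc||}
\hline\hline
$\eta$&5&6&7&8&10\\ \hline
$TT$&$-0.72$&$-0.55$&$-0.39$&$-0.26$&$-0.10$\\
$TL$&$-0.55$&$-0.36$&$-0.22$&$-0.13$&$-0.04$\\
$LL$&$-0.37$&$-0.19$&$-0.09$&$-0.04$&$-0.01$\\
\hline\hline
\end{tabular}
\end{center}
\caption{\small The first power correction relative to the asymptotic Born term,
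$4e^{-\eta}P_{ab}/S_{ab}$, for equal virtualities. Higher powers are not
included.}
\end{table}

At the upper end of the LEP range $e^{-\eta}$ is only $0.0025$, yet the logarithms
make the correction to $\sigma^{TT}_{\gamma^*\gamma^*}$ more than half of the
leading term. It is still $10\%$ at $\eta=10$. This gives an analytic explanation
of the slow approach to the high energy limit seen in Ref.~\cite{DMT}. The
correction depends strongly on the polarisation, so the three cross-sections do
not have a common energy dependence. It is also negative, so at this order it
lowers a leading power prediction and cannot supply the excess sought in
Ref.~\cite{IMP}. Where the correction is large, the full formula (\ref{main})
should be used.\\

Let us finally consider ladder diagrams. In QED with $n$ massless fermions the
counterpart of the pomeron is the tower of fermion boxes joined by pairs of
photons, which is known in the leading logarithmic approximation \cite{TOWER}.
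With bare photon propagators, Eq.~(\ref{conv}) shows that the tower of $r$ boxes
is $H=(2\pi)^3\hat\alpha^rF^{\circ r}$, where $\hat\alpha=2n\alpha^2/\pi^2$. The
sum $H/(2\pi)^3$ over all towers is therefore given, with exact kinematics, by
Eq.~(\ref{main}) with
\begin{equation}
N=\hat\alpha M(1-\hat\alpha M)^{-1},
\end{equation}
the contour lying to the right of all singularities. The larger eigenvalue of the
$2\times2$ block is
\[
M_+=\Lambda+2\Gamma\left[23-3\Sigma+\sqrt{(\Sigma+3)^2+8\Pi}\right].
\]
The box maps positive tensors to positive tensors. In the basis
$(\tau_T,\tau_L)$ the elements of this block are thus Laplace transforms of
positive measures. For imaginary $\lambda$ its spectral radius is then at most
$M_+(\re\kappa,0)$, which decreases from infinity to zero on $\re\kappa>2$. At any
coupling the leading singularity of this block is consequently the unique root
$\omega>0$ of $\hat\alpha M_+(2+\omega,0)=1$. Expansion at $\kappa=2$ gives
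\begin{equation}
\omega=\omega_0-\left[\frac{379}{484}+\frac1{\pi^3}\Big(\frac{48}{11}
+96\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^4}\Big)\right]\omega_0^2+O(\omega_0^3),
\qquad \omega_0=\frac{11\pi n\alpha^2}{32}.
\end{equation}
The value $\omega_0$ is the classic result \cite{TOWER}, which is one more check.
The bracket, approximately $3.99$, is the effect of exact kinematics within this
set of diagrams.\\

For the gluon rungs of QCD we have no such exact solution. The exact Born term
can, however, be matched to the BFKL ladder. Multiply the $2\times2$ block of $N$
($m=0$) and $N_2$ ($m=2$) in Eq.~(\ref{main}) by
\begin{equation}
\frac\omega{\omega-\bar\alpha_s\chi_m},\qquad
\chi_m=2\psi(1)-\psi\Big(\frac{1+m+\omega-\lambda}2\Big)
-\psi\Big(\frac{1+m+\omega+\lambda}2\Big),
\label{match}
\end{equation}
where $\bar\alpha_s=N_c\alpha_s/\pi$ and $\chi_m$ is the symmetric form
\cite{SALAM} of the kernel with the consistency constraint. The contour again lies
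to the right of the poles. The factor is $1+O(\alpha_s)$, so the Born term stays
exact at every energy. It moves the pole of Eq.~(\ref{Om}) from $\omega=0$ to
$\omega=\bar\alpha_s\chi_0$. This reproduces all leading logarithms, and at
$\lambda=0$ it gives the fixed coupling intercept of Ref.~\cite{KM}. Beyond this
accuracy Eq.~(\ref{match}) is a prescription. Alternatively, one may add to
Eq.~(\ref{sig}) a resummed cross-section from Refs.~\cite{NLL,IMP,CLS} with its
own $O(\alpha_s^2)$ term subtracted. The sum keeps the logarithmic accuracy of
that calculation, and its scheme ambiguity starts only at $O(\alpha_s^3)$.\\

In summary, we have found the Born term of the QCD pomeron in $\gamma^*\gamma^*$
collisions for all energies, virtualities and polarisations. It is a double Mellin
integral of the square of an explicit matrix, which contains the leading order
impact factors and the DGLAP splitting functions as limits. Its first power
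correction is large and negative at LEP energies and remains significant well
above them. The same matrix sums the abelian towers exactly. A comparison with
data, which we have not attempted, would also require the quark exchange terms,
the charm mass and the running of the coupling.

\end{document}
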